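\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ck}{\mathscr{C}_k}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{On the modulo $p$ zeros of theta modular forms:
a short proof of Ringeling's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ringeling studied the level one modular form of weight $(p+1)/2$ whose
$q$-expansion begins like the Jacobi theta series. He proved that, modulo $p$,
the $j$-invariants of its zeros lie in the prime field and are the zeros of a
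truncated hypergeometric series. He also found a quadratic analogue for the
hexagonal lattice. We give short proofs of these results. By the binomial
theorem, each of the two forms is congruent to a combination of the $(p+1)$-th
powers of two theta series, and this shows directly how Frobenius acts on its
zeros. Independently, the hypergeometric coefficients are read off from a
two-term recursion. No hypergeometric transformations or character sums are
needed.
\end{abstract}

\section{Introduction}

For even $k\ge4$, let $M_k$ be the space of modular forms of weight $k$ for
$\SL$ with rational coefficients in $q=e^{2\pi\ii\tau}$. As usual,
$E_k=1+\OO(q)$ is the Eisenstein series, $\Delta=(E_4^3-E_6^2)/1728$ and
$j=E_4^3/\Delta$. Throughout we write
\[
k=12n+4a+6b,\qquad n\ge0,\quad a\in\{0,1,2\},\quad b\in\{0,1\}.
\]
The forms
\begin{equation}\label{basis}
e_m=\Delta^mE_4^{3(n-m)+a}E_6^{b}\in q^m+q^{m+1}\Z[[q]]
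\qquad(0\le m\le n)
\end{equation}
are a basis of $M_k$. The zeros of $f=\sum c_me_m$ are recorded by the
polynomial $P[f](j)=\sum c_mj^{n-m}$, because
\begin{equation}\label{divisor}
f=\Delta^nE_4^aE_6^b\,P[f](j).
\end{equation}

The classical example is $f=E_{p-1}$ for a prime $p\ge5$. By results of Deligne
and Deuring, the zeros of $P[E_{p-1}]$ modulo $p$ are the supersingular
$j$-invariants other than $0$ and $1728$, and they lie in $\F_{p^2}$. Kaneko and
Zagier \cite{KZ} give an account of this and show that $P[E_{p-1}]$ is
congruent to one of the truncated hypergeometric series
\[
T_n(\alpha,\beta;\gamma)=\sum_{m=0}^n
\frac{(\alpha)_m(\beta)_m}{(\gamma)_m\,m!}\,1728^mj^{n-m},
\qquad(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1).
\]
Ringeling \cite{R} discovered counterparts of these facts for theta series. The
purpose of this paper is to prove his theorems more simply.

\subsection{Theta modular forms}

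The theta series of $\Z$ and of the hexagonal lattice $H$ are
\[
\theta_\Z=\sum_{r\in\Z}q^{r^2},\qquad
\theta_H=\sum_{r,s\in\Z}q^{r^2+rs+s^2}.
\]
If $\theta$ is one of them, the \emph{theta modular form} $\Ck\theta$ is the
unique element of $M_k$ equal to $\theta+\OO(q^{n+1})$. By \eqref{basis}, the
polynomial $P[\Ck\theta]$ is monic of degree $n$ with integer coefficients. We
shall pair each theta series with that of a coset of its lattice:
\[
\psi_\Z=\sum_{r\in\Z+\frac12}q^{r^2}=2q^{1/4}+\cdots,\qquad
\psi_H=\sum_{r,s\in\Z+\frac13}q^{r^2+rs+s^2}=3q^{1/3}+\cdots.
\]

\subsection{Results}

The five theorems below are due to Ringeling. Our proofs use no result of
\cite{R}.

\subsubsection{Results for $\Ck\theta_\Z$}

Let $p\ge7$ be a prime and $k=(p+1)/2$. Since $\Ck$ is defined only for even
$k$, it is understood, as in \cite{R}, that $p\equiv3\bmod4$.

\begin{thm}[{\cite[Theorem 1.6]{R}}]\label{ZA}
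Modulo $p$, the polynomial $P[\Ck\theta_\Z]$ equals
$T_n(-\frac1{24},\frac7{24};\frac34)$ if $b=0$, and
$T_n(\frac{11}{24},\frac{19}{24};\frac34)$ if $b=1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{R}}]\label{ZB}
The polynomial $P[\Ck\theta_\Z]$ is a product of distinct linear factors over
$\F_p$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{R}}]\label{ZC}
Let $\mathcal S$ be the set of $j$-invariants of the elliptic curves
$\mathcal E/\F_p$ with $|\mathcal E(\F_p)[2]|=|\mathcal E(\F_p)[4]|=4$. Then
\[
P[\Ck\theta_\Z](j)\equiv
\prod_{\beta\in\mathcal S\setminus\{0,1728\}}(j-\beta)\mod p,
\]
and
\begin{equation}\label{zeroZ}
\mathcal S=\left\{\frac{256(1-\lambda+\lambda^2)^3}{\lambda^2(\lambda-1)^2}
\;\middle|\;-\lambda,\ \lambda-1\in\F_p^{*2}\right\}.
\end{equation}
\end{thm}

In \cite{R}, Theorem \ref{ZB} is deduced from Theorem \ref{ZA}. Valuations of
hypergeometric coefficients and a transformation of degree six lead to a second
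truncated series, which is then factored by means of character sums and
Newton's identities. We replace this whole chain, including its use of Theorem
\ref{ZA}, by one congruence.

\begin{prop}\label{ZP}
We have $\Ck\theta_\Z\equiv\theta_\Z^{\,p+1}+\psi_\Z^{\,p+1}\mod p$.
\end{prop}

To prove it we sum the translates of $\theta_\Z^{2k}$ under $\SL$. This sum is
known: up to a constant, it is Oura's Eisenstein polynomial \cite{O} evaluated
at $(\theta_\Z,\psi_\Z)$, and its expansion \eqref{FZ} can be found in
\cite[Theorem 2.1]{M}. Ringeling remarks that $\Ck\theta_\Z$ is congruent to a
multiple of it, but does not prove or use this. Our observation is that only
two terms of the expansion survive modulo $p$, and that this determines the
zeros.

For Theorem \ref{ZA} we use the differential operator of Kaneko and Zagier. Its
hypergeometric solutions of level one are given in \cite{KZ}, and the fact that
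$\theta_\Z$ and $\theta_H$ are solutions in weights $\frac12$ and $1$ is part
of Kaneko and Koike's \cite[Theorem 1]{KK}. We reprove what we need of both
facts and link them by reducing the weight modulo $p$.

\begin{exmp}
For $p=23$ we have $P[\mathscr C_{12}\theta_\Z]=j-718$ and
$T_1(-\frac1{24},\frac7{24};\frac34)=j-28$. Both reduce to $j-5$, and the zero
$5$ arises in \eqref{zeroZ} from $\lambda=5$.
\end{exmp}

\subsubsection{Results for $\Ck\theta_H$}

Now let $p\equiv5,11\bmod12$ be a prime and $k=p+1$.

\begin{thm}[{\cite[Theorem 1.10]{R}}]\label{HA}
Modulo $p$, the polynomial $P[\Ck\theta_H]$ equals
$T_n(-\frac1{12},\frac14;\frac23)$ if $b=0$, and
$T_n(\frac5{12},\frac34;\frac23)$ if $b=1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.11]{R}}]\label{HB}
Over $\F_p$, the polynomial $P[\Ck\theta_H]$ is a product of distinct
irreducible quadratics if $n$ is even, and $j+1728$ times such a product if $n$
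is odd. With $2^{1/3}$ the cube root of $2$ in $\F_p$, its zero set is
\begin{equation}\label{zeroH}
\left\{\frac{3^34^4(2v-1)^3}{v(v+4)^3}\;\middle|\;
v\in\F_{p^2},\ v^{(p+1)/3}=-2^{1/3}\right\}\setminus\{0,1728\}.
\end{equation}
\end{thm}

Again the factorisation comes from a congruence with two terms.

\begin{prop}\label{HP}
We have $\Ck\theta_H\equiv\theta_H^{\,p+1}+2\psi_H^{\,p+1}\mod p$.
\end{prop}

An equivalent polynomial identity is obtained in \cite[Lemma 2.13]{R} from
Theorem \ref{HA} and a hypergeometric transformation. We prove the proposition
directly. The last step to Theorem \ref{HB}, through the relation
$\beta^p=1728^2/\beta$ for the zeros, is Ringeling's.

\section{Proofs}

We write
\[
(x,y,w,N)=(\theta_\Z,\psi_\Z,\tfrac12,4)\qquad\text{or}\qquad
(x,y,w,N)=(\theta_H,\psi_H,1,3).
\]
In both cases $p\ge5$, $N\mid p+1$ and $k=w(p+1)$. The classical facts that we
need about these series (see, for example, \cite{E}) are that $x^4$ is a
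modular form of weight $4w$ for $\Gamma_0(N)$, that
\begin{equation}\label{T}
(x,y)(\tau+1)=(x,\,e^{2\pi\ii/N}y)(\tau),
\end{equation}
and that, by Poisson summation,
\begin{equation}\label{S}
(x,y)(-1/\tau)=
\begin{cases}
\sqrt{\tau/(2\ii)}\;(x+y,\;x-y)(\tau)&\text{for }\Z,\\[1mm]
\tau/(\ii\sqrt3)\;(x+2y,\;x-y)(\tau)&\text{for }H.
\end{cases}
\end{equation}

Two lemmas serve both lattices. The first is used only for Theorems \ref{ZA}
and \ref{HA}, and the second only for the other three theorems.

\begin{lem}\label{hyper}
With $\sigma=(w-6b)/4$, we have
$P[\Ck x]\equiv T_n\bigl(-\frac\sigma3,\frac{1-\sigma}3;1-\frac1N\bigr)\mod p$.
\end{lem}

\begin{proof}
Let $\partial=q\frac{d}{dq}-\frac h{12}E_2$ be the Serre derivative in weight
$h$ (see \cite[\S2]{KK}). It is a derivation, raises weights by $2$, commutes
with the slash action of $\SL$, and satisfies $\partial E_4=-E_6/3$,
$\partial E_6=-E_4^2/2$ and $\partial\Delta=0$. In weight $h$ put
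\[
L_h=\partial^2-\tfrac{h(h+2)}{144}E_4,\qquad\text{so that}\qquad
L_hq^r=r\bigl(r-\tfrac{h+1}6\bigr)q^r+\OO(q^{r+1}).
\]
As $(w+1)/6=1/N$, both $L_wx$ and $L_wy$ are $\OO(q)$. By \eqref{T} and
\eqref{S}, every $\SL$-translate of $L_wx$ is a linear combination of these
two. Hence $(L_wx/\Delta)^4$ is a modular form of negative weight for
$\Gamma_0(N)$, holomorphic also at the cusps, and so $L_wx=0$. Since
$k\equiv w\bmod p$, the operators $L_k$ and $L_w$ agree on $\F_p[[q]]$.
Therefore
\begin{equation}\label{small}
L_k(\Ck x)\equiv\OO(q^{n+1})\mod p.
\end{equation}

On the other hand, composing the two formulas
\[
\partial(E_4^r)=-\tfrac r3E_4^{r-1}E_6,\qquad
\partial(E_4^rE_6)=-\tfrac{2r+3}6E_4^{r+2}+576\,rE_4^{r-1}\Delta
\]
gives, for either value of $b$,
\[
E_4^{-1}L_ke_m=m\bigl(m-\tfrac{k+1}6\bigr)e_m-192\,r(r-1)\,e_{m+1},
\qquad r=\tfrac{k-6b}4-3m,
\]
where $e_{n+1}=e_n/j=\OO(q^{n+1})$. Write $\Ck x=\sum c_me_m$, so that $c_0=1$.
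By \eqref{basis}, the congruence \eqref{small} says that
\[
m\bigl(m-\tfrac1N\bigr)c_m\equiv
1728\bigl(m-1-\tfrac\sigma3\bigr)\bigl(m-1+\tfrac{1-\sigma}3\bigr)c_{m-1}
\mod p\qquad(1\le m\le n).
\]
The factor $m(m-\frac1N)$ is a unit modulo $p$, because $Nn\le(p+1)/3<p$. This
is the recursion that defines the coefficients of $T_n$.
\end{proof}

\begin{lem}\label{zeros}
Let $Q,R,D\in\F_p[t]$ be nonconstant, with $Q^3-R^2=1728D$, $\gcd(Q,D)=1$ and
$\deg D\ne3\deg Q$. Put $J=Q^3/D$. Suppose that $P\in\F_p[j]$ is monic of
degree $n$ and that $G=D^nQ^aR^bP(J)$ is squarefree. Then the zeros of $P$ are
simple and form the set
\[
\{J(t)\mid t\in\overline{\F}_p,\ G(t)=0\}\setminus\{0,1728\}.
\]
\end{lem}

\begin{proof}
If $P=\prod(j-\beta)$, then $G=Q^aR^b\prod(Q^3-\beta D)$, and each factor
$Q^3-\beta D$ is nonconstant. So no $\beta$ is repeated, and no $\beta$ equals
$0$ or $1728$, since the factor would then be $Q^3$ or $R^2$. All factors of
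$G$ are prime to $D$. Hence $J$ takes the values $0$, $1728$ and $\beta$ at the
zeros of $Q$, $R$ and $Q^3-\beta D$ respectively.
\end{proof}

\subsection{Proofs for $\Ck\theta_\Z$}

\begin{proof}[Proof of Theorem \ref{ZA}]
This is Lemma \ref{hyper} with $N=4$ and $\sigma=\frac18$ or $-\frac{11}8$.
\end{proof}

In weight $2$, the group $\SL$ permutes the six functions
\[
x^4,\qquad y^4,\qquad g_\zeta=-\tfrac14(x+\zeta y)^4\quad(\zeta^4=1).
\]
For $\tau\mapsto\tau+1$ this is clear. By \eqref{S}, the involution
$\tau\mapsto-1/\tau$ sends a quartic $g(x,y)$ to $-\frac14g(x+y,x-y)$. It
therefore exchanges $x^4$ with $g_1$, $y^4$ with $g_{-1}$ and, as
$(1+\ii)^4=-4$, also $g_\ii$ with $g_{-\ii}$. Summing $(h/2)$-th powers, we get
for every even $h\ge4$
\begin{equation}\label{FZ}
F_h=x^{2h}+y^{2h}+\frac4{(-4)^{h/2}}\sum_{4\mid r}\binom{2h}{r}x^{2h-r}y^r
\in M_h.
\end{equation}

\begin{proof}[Proof of Proposition \ref{ZP}]
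Take $h=k$, so that $2h=p+1$. The prime $p$ divides $\binom{p+1}r$ for
$2\le r\le p-1$, so only the terms $r=0$ and $r=p+1$ of the sum survive. In
$\F_{p^2}=\F_p(\ii)$ we have $(-4)^{k/2}=(1+\ii)^{p+1}=(1-\ii)(1+\ii)=2$. Hence
\[
\tfrac13F_k\equiv x^{p+1}+y^{p+1}\equiv x+\OO(q^{(p+1)/4})\mod p,
\]
where the second step uses $x^p\equiv1+\OO(q^p)$. As $(p+1)/4>n$, the forms
$\frac13F_k$ and $\Ck x$ have congruent coefficients up to $q^n$. By
\eqref{basis} they are congruent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ZB}]
Put $t=y^4/x^4=16q+\cdots$. The forms $F_4$ and $F_6$ are multiples of $E_4$
and $E_6$, so \eqref{FZ} yields the classical formulas $E_4=x^8Q$,
$E_6=x^{12}R$ and $\Delta=x^{24}D$, with
\[
Q=1+14t+t^2,\qquad R=1-33t-33t^2+t^3,\qquad D=\tfrac1{16}\,t(1-t)^4.
\]
Thus
\[
j=J(t)=\frac{16(1+14t+t^2)^3}{t(1-t)^4}=J(1/t).
\]
Dividing Proposition \ref{ZP} by $x^{p+1}$ and using \eqref{divisor}, we find
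\[
D^nQ^aR^b\,P[\Ck x](J)\equiv1+t^{(p+1)/4}\mod p.
\]
This is an identity of polynomials in $t$, because $\F_p[[q]]=\F_p[[t]]$. The
right side is squarefree and $Q(0)Q(1)=16\ne0$, so Lemma \ref{zeros} applies.
The zeros of $P[\Ck x]$ are therefore simple and form the set
\begin{equation}\label{JZ}
\{J(t)\mid t^{(p+1)/4}=-1\}\setminus\{0,1728\}.
\end{equation}
Each such $t$ satisfies $t^p=1/t$. Hence $J(t)^p=J(1/t)=J(t)$, that is,
$J(t)\in\F_p$.
\end{proof}

\subsection{Elliptic curves without rational points of order $4$}

We use the classical halving criterion \cite[Theorem 2.1]{BZ}. Let $K$ be a
field of characteristic not $2$ and let $\alpha_1,\alpha_2,\alpha_3\in K$ be
distinct. A $K$-point $(X_0,Y_0)$ of
\begin{equation}\label{curve}
\mathcal E\colon Y^2=(X-\alpha_1)(X-\alpha_2)(X-\alpha_3)
\end{equation}
lies in $2\mathcal E(K)$ if and only if all three $X_0-\alpha_i$ are squares in
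$K$. This takes the place of the division polynomial in \cite[Lemma 2.8]{R};
compare also \cite{AT}.

\begin{proof}[Proof of Theorem \ref{ZC}]
The curves over $\F_p$ with full rational $2$-torsion are those of the form
\eqref{curve}. As $-1$ is not a square, exactly one of
$\pm(\alpha_i-\alpha_l)$ is a square for $i\ne l$. By the criterion, there is
no rational point of order $4$ exactly when no $\alpha_i$ has both of its
differences $\alpha_i-\alpha_l$ square. This means that, after renumbering,
$\alpha_1-\alpha_2$, $\alpha_2-\alpha_3$ and $\alpha_3-\alpha_1$ are all
squares. Translating $X$ and scaling it by a square, we may then take
$(\alpha_1,\alpha_2,\alpha_3)=(1,0,\lambda)$, and the condition becomes
$-\lambda,\lambda-1\in\F_p^{*2}$. The formula for the $j$-invariant of a
Legendre curve now gives \eqref{zeroZ}.

It remains to compare \eqref{zeroZ} with \eqref{JZ}. Substitute
\[
t=u^4,\qquad\lambda=\Bigl(\frac{u+u^{-1}}2\Bigr)^2,\qquad
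\lambda-1=\Bigl(\frac{u-u^{-1}}2\Bigr)^2.
\]
Then $\lambda(\lambda-1)=(1-t)^2/(16t)$, so the rational function in
\eqref{zeroZ} equals $J(t)$. The condition on $t$ in \eqref{JZ} reads
$u^p=-u^{-1}$. If it holds, then $t\ne1$, and Frobenius fixes $u-u^{-1}\ne0$
and negates $u+u^{-1}\ne0$. So $\lambda-1$ is a nonzero square in $\F_p$ and
$\lambda$ is a nonsquare, that is, $-\lambda,\lambda-1\in\F_p^{*2}$.
Conversely, every such $\lambda$ comes from $u=\sqrt\lambda+\sqrt{\lambda-1}$,
for which $u^p=-\sqrt\lambda+\sqrt{\lambda-1}=-u^{-1}$.
\end{proof}

\subsection{Proofs for $\Ck\theta_H$}

\begin{proof}[Proof of Theorem \ref{HA}]
This is Lemma \ref{hyper} with $N=3$ and $\sigma=\frac14$ or $-\frac54$.
\end{proof}

This time $\SL$ permutes, in weight $2$, the four functions
\[
x^2,\qquad g_\zeta=-\tfrac13(x+2\zeta y)^2\quad(\zeta^3=1).
\]
Indeed, $\tau\mapsto-1/\tau$ sends a quadratic $g(x,y)$ to
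$-\frac13g(x+2y,x-y)$, so it exchanges $x^2$ with $g_1$. For
$\rho=e^{2\pi\ii/3}$ it exchanges $g_\rho$ with $g_{\rho^2}$, because
$(x+2y)+2\rho(x-y)=\ii\sqrt3\,(x+2\rho^2y)$. So for every even $h\ge4$
\begin{equation}\label{FH}
F_h=x^h+\frac3{(-3)^{h/2}}\sum_{3\mid r}\binom hr x^{h-r}(2y)^r\in M_h.
\end{equation}

\begin{proof}[Proof of Proposition \ref{HP}]
Take $h=k=p+1$. Again only $r=0$ and $r=p+1$ survive modulo $p$. We have
$2^{p+1}\equiv4$, and $(-3)^{k/2}\equiv3$ because $-3$ is not a square modulo
$p$. Hence
\[
\tfrac12F_k\equiv x^{p+1}+2y^{p+1}\equiv x+\OO(q^{(p+1)/3})\mod p.
\]
As $(p+1)/3>n$, it follows from \eqref{basis} that $\frac12F_k\equiv\Ck x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HB}]
Put $t=y^3/x^3=27q+\cdots$. The cases $h=4,6$ of \eqref{FH} give $E_4=x^4Q$,
$E_6=x^6R$ and $\Delta=x^{12}D$, with
\[
Q=1+8t,\qquad R=1-20t-8t^2,\qquad D=\tfrac1{27}\,t(1-t)^3.
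\]
Thus
\[
j=J(t)=\frac{27(1+8t)^3}{t(1-t)^3},\qquad
J\Bigl(-\frac1{8t}\Bigr)=\frac{1728^2}{J(t)}.
\]
As before, Proposition \ref{HP} becomes the polynomial identity
$D^nQ^aR^bP[\Ck x](J)\equiv1+2t^{(p+1)/3}$. Since $Q(0)Q(1)=9\ne0$, Lemma
\ref{zeros} shows that the zeros of $P[\Ck x]$ are simple and form the set
\begin{equation}\label{JH}
\{J(t)\mid t^{(p+1)/3}=-\tfrac12\}\setminus\{0,1728\}.
\end{equation}
Each such $t$ satisfies $t^p=-1/(8t)$. So $t\in\F_{p^2}$, and every zero
$\beta=J(t)$ lies in $\F_{p^2}$ and satisfies $\beta^p=1728^2/\beta$. Since
$\beta\ne1728$, the only zero that can lie in $\F_p$ is $-1728$. The others come
in conjugate pairs, so $-1728$ is a zero exactly when $n$ is odd. Finally, the
substitution $v=-4t$ turns \eqref{JH} into \eqref{zeroH}, because the cube of
$\frac12(-4)^{(p+1)/3}$ in $\F_p$ is $16/8=2$.
\end{proof}

The Hessian curve $X^3+Y^3+1=3dXY$ has $j$-invariant
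$27d^3(d^3+8)^3/(d^3-1)^3=J(d^{-3})$. So \eqref{JH} also consists of the
$j$-invariants, other than $0$ and $1728$, of the Hessian curves with
$d^{p+1}=-2$; compare \cite[Proposition 1.12]{R}. Proposition \ref{HP} explains
this condition: it is the equation $x^{p+1}+2y^{p+1}=0$ for $d=x/y$.

\end{document}
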